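\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\avh}[1]{\langle#1\rangle_{\mathrm h}}
\newcommand{\kT}{k_{\mathrm B}T}
\newcommand{\dd}{\mathrm d}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Non-Gaussian large deviations of time-averaged stresses on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability of a deviation $\sigma$ of the time-averaged stress on one of two plates that confine an incompressible fluid at equilibrium.
Assuming Gaussian bulk stresses, Itami and Sasa found a quadratic large deviation function proportional to the plate distance $L_z$.
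We remove this assumption and analyse the nonlinear fluctuating Navier--Stokes equations at fixed temperature and fixed short-distance cutoff.
We prove that, up to constant factors, the large deviation function of the shear stress per unit area is $\sigma^2/[\kT(\eta/L_z+\sqrt{\rho|\sigma|})]$, where $\eta$ is the viscosity and $\rho$ the density.
For distant plates it is therefore of order $|\sigma|^{3/2}$, uniformly in $L_z$.
For the normal stress, it remains of order $L_z\sigma^2$ under tension but becomes of order $|\sigma|/L_z$ under compression.
In the weak-coupling limit we also find the exact range of the Gaussian law, which ends at a continuous dynamical phase transition.

\medskip\noindent
\textbf{Keywords:} current fluctuations, fluctuating hydrodynamics, large deviation, dynamical phase transition
\end{abstract}

\section{Introduction}

The variance of a time-averaged current at equilibrium determines a transport coefficient~\cite{Kirkwood,Green}.
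Rarer fluctuations are described by a large deviation function, which contains information that linear response theory does not.
In diffusive lattice gases, for instance, the most likely way of sustaining an atypical current can change qualitatively at a critical value of the current~\cite{Bertini,Bodineau-Derrida}.
Such a change is called a dynamical phase transition.

In a confined fluid, the natural current is the stress on a wall.
Monahan et al.~\cite{Monahan} computed correlations of the normal stress between parallel plates from linearized fluctuating hydrodynamics.
Itami and Sasa~\cite{Itami-Sasa} assumed that the time-averaged bulk stress is balanced and Gaussian, and applied the contraction principle.
For plates of area $L_xL_y$ at distance $L_z$, they found that a deviation $\sigma$ of the shear or normal stress, averaged over a time $\tau$, has probability $\mathrm e^{-\tau I(\sigma)}$ with
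\begin{equation}
 I_{\mathrm S}(\sigma)=\frac{L_xL_yL_z\,\sigma^2}{4\kT\eta},\qquad
 I_{\mathrm N}(\sigma)=\frac{L_xL_yL_z\,\sigma^2}{4\kT(\zeta+\frac43\eta)} .
 \label{eq:IS}
\end{equation}
Here $\eta$ and $\zeta$ are the shear and volume viscosities.
These expressions are singular: per unit area, they diverge as $L_z\to\infty$ for every $\sigma\ne0$.
Nakano and Sasa included wall slip and compared the linear theory with molecular dynamics~\cite{Nakano-Sasa1,Nakano-Sasa2}.
All of these studies concern Gaussian fluctuations or second moments.
The convective nonlinearity is retained in the large deviation results of Quastel and Yau~\cite{Quastel-Yau} and of Gess, Heydecker and Wu~\cite{GHW}, but those concern paths of finite duration in a periodic box, in a limit of vanishing noise.
To our knowledge, the long-time large deviations of the wall stress in the nonlinear theory have not been determined.

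In this paper, we determine them up to constant factors.
For a fluid of density $\rho$, and for all stresses below a bound set only by the fluid and the microscopic cutoff, we prove
\begin{align}
 I_{\mathrm S}(\sigma)&\asymp\frac{L_xL_y}{4\kT}\,\frac{\sigma^2}{\eta/L_z+\sqrt{\rho|\sigma|}},
 \label{eq:mainS}\\
 I_{\mathrm N}(\sigma)&\asymp\frac{L_xL_y}{4\kT}\,\frac{\sigma^2}{(\zeta+\frac43\eta)/L_z+(\rho L_z/\eta)\max(-\sigma,0)} .
 \label{eq:mainN}
\end{align}
The symbol $\asymp$ stands for upper and lower bounds whose constants do not depend on $\sigma$ or on the lengths $L_x,L_y\ge L_z$.
No saddle-point or weak-noise approximation is made.
Convection thus removes the divergence in \eqref{eq:IS} for shear and reverses the $L_z$ dependence for compression.
We also show that, at weak coupling, \eqref{eq:IS} is exact up to a critical stress and fails beyond it.
For shear, the critical stress is $\eta^2/(\rho L_z^2)$ times one half of the energy stability Reynolds number of plane Couette flow.

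The proofs draw on several known ideas.
The lower bounds combine the standard $L^2$ estimate for Feynman--Kac semigroups~\cite{Kipnis-Landim} with the background method of Doering and Constantin~\cite{Doering-Constantin}.
The upper bound in \eqref{eq:mainS} needs a flow whose scale decreases towards the walls, as in the work of Busse~\cite{Busse70}.
For the transport of a passive scalar, such flows were built by Tobasco and Doering~\cite{Tobasco-Doering} with a logarithmic loss, and by Kumar~\cite{Kumar} without it.
Our flow transports its own momentum, so it must in addition nearly solve the Euler equations.
We build it from unidirectional flows, as in~\cite{Daneri}, and change their scale by sliding strips, a device known from mixing problems~\cite{Lunasin}.

Section~\ref{sec:setup} defines the model and derives two variational bounds.
Section~\ref{sec:results} applies them to the Gaussian range, the shear stress and the normal stress.
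Section~\ref{sec:conclusion} contains concluding remarks.

In what follows, $\av{\cdot}$ is the volume average, $\avh{\cdot}$ is the average over $x$ and $y$, $(\bm u,\bm v)=\av{\bm u\cdot\bm v}$, and $\|f\|^2=\av{|f|^2}$.
The letter $C$ denotes universal constants that may change from line to line.

\section{Setup}\label{sec:setup}

\subsection{Model}

The fluid occupies $0<z<L_z$ and is periodic in $x$ and $y$, with periods $L_x,L_y\ge L_z$.
Its velocity $\bm u$ vanishes on both plates and obeys the Landau--Lifshitz equations~\cite{Landau-Lifshitz}
\begin{equation}
 \rho\,\partial_t\bm u=\nabla\cdot\bm\sigma,\quad \nabla\cdot\bm u=0,\quad
 \sigma_{ab}=-p\delta_{ab}-\rho u_au_b+\eta(\partial_au_b+\partial_bu_a)+s_{ab}.
 \label{eq:LL}
\end{equation}
The random stress $s_{ab}$ is a Gaussian white noise in space and time with intensity
\begin{equation}
 2\kT\left[\eta(\delta_{aa'}\delta_{bb'}+\delta_{ab'}\delta_{ba'})+\left(\zeta-\tfrac23\eta\right)\delta_{ab}\delta_{a'b'}\right].
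 \label{eq:noise}
\end{equation}
We write $\PP$ and $\EE$ for probability and expectation at equilibrium.

The observables $\bar\sigma_{\mathrm S}$ and $\bar\sigma_{\mathrm N}$ are the averages of $\sigma_{nz}$ over the top plate and over $0\le t\le\tau$, with $n=x$ and $n=z$, respectively.
Multiplying the momentum equation by $z$ and integrating, we find that they equal
\begin{equation}
 \frac1\tau\int_0^\tau\dd t\,\av{s_{nz}-\rho u_nu_z-p\delta_{nz}}
 +\frac1\tau\Big[\av{\rho zu_n}\Big]_{t=0}^{t=\tau}.
 \label{eq:balance}
\end{equation}
The viscous stress has dropped out because $\av{\nabla\bm u}=0$.
We set $p_{\mathrm{th}}=-\EE\bar\sigma_{\mathrm N}$.

\subsection{Assumptions}

Nonlinear fluctuating hydrodynamics is defined with a short-distance cutoff~\cite{FNS}.
We assume that (i) equation \eqref{eq:LL} is projected onto the eigenfunctions of the Stokes operator with eigenvalue at most $\ell_{\mathrm c}^{-2}$, where $\pi\ell_{\mathrm c}\le L_z$.
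In the projected model, the momentum balance \eqref{eq:balance} is the definition of the wall stress.

Incompressibility leaves the mean pressure undetermined.
We assume that (ii) $\av p$ is constant, as it is in a slightly compressible isothermal fluid of fixed mass.
This assumption is used only for the normal stress, and it reproduces \eqref{eq:IS} when convection is neglected.
We assume nothing about the distribution of the time-averaged stress.

\subsection{Large deviation function}

We measure length, time, velocity and stress in units of $L_z$, $\rho L_z^2/\eta$, $\eta/(\rho L_z)$ and $\sigma_0=\eta^2/(\rho L_z^2)$.
The parameters are the two aspect ratios and
\begin{equation}
 \varepsilon=\frac{\kT\rho L_z}{\eta^2L_xL_y},\qquad
 \Lambda=\frac{L_z^2}{\ell_{\mathrm c}^2},\qquad
 \mu=\begin{cases}1&(n=x),\\ \zeta/\eta+4/3&(n=z).\end{cases}
\end{equation}
We call a field \emph{admissible} if it is divergence-free, horizontally periodic, zero on the plates, and has a square-integrable gradient.
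Let $\bm\phi_i$ be the orthonormal Stokes eigenfunctions with eigenvalues $\alpha_i\le\Lambda$.
We denote their span by $\VV$, the orthogonal projection onto $\VV$ by $\Pi$, and the Stokes operator by $A$, so that $(\bm u,A\bm u)=\|\nabla\bm u\|^2$.
With $B(\bm u,\bm v)=\Pi(\bm u\cdot\nabla\bm v)$, the model reads
\begin{equation}
 \dd\bm u=-[A\bm u+B(\bm u,\bm u)]\,\dd t+\sqrt{2\varepsilon A}\,\dd\bm W,
 \label{eq:SDE}
\end{equation}
where $\bm W$ is a standard Brownian motion in $\VV$.

The map $B(\bm v,\cdot)$ is antisymmetric, so convection conserves energy and solutions exist for all times.
Since $\VV$ is invariant under horizontal translations and the reflections of $x$ and $y$, the matrix $\sum_i\bm\phi_i\otimes\bm\phi_i$ is diagonal and depends only on $z$.
The diagonal entries of $\avh{\nabla\bm u}$ vanish.
Hence the vector field $\bm u\mapsto B(\bm u,\bm u)$ on $\VV$ has divergence $\av{\sum_i\bm\phi_i\otimes\bm\phi_i:\nabla\bm u}=0$.
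The Gibbs distribution, proportional to $\exp(-\|\bm u\|^2/2\varepsilon)$, is therefore stationary, and we start from it.

The last term of \eqref{eq:balance} is $1/\tau$ times a difference of two Gaussian variables of fixed variance.
The probability that it exceeds a given size decays like a Gaussian in $\tau$.
It thus has no effect on the bounds below, and we omit it.
The observable $X=\bar\sigma_{\mathrm S}/\sigma_0$ or $X=(\bar\sigma_{\mathrm N}+p_{\mathrm{th}})/\sigma_0$ becomes
\begin{equation}
 X=\frac{\sqrt{2\varepsilon\mu}}{\tau}\,\beta_\tau-\frac1\tau\int_0^\tau\dd t\,\big\{\av{u_nu_z}-\EE\av{u_nu_z}\big\}.
 \label{eq:X}
\end{equation}
The standard Brownian motion $\beta$ comes from $\av{s_{nz}}$.
It is independent of $\bm W$, by \eqref{eq:noise} and $\av{\nabla\bm\phi_i}=0$.

For $\Sigma=\sigma/\sigma_0\neq0$, let $F(\Sigma)$ be any limit point of
\begin{equation}
 -\frac{4\varepsilon}{\tau}\ln\PP(X/\Sigma\ge1)\qquad(\tau\to\infty).
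\end{equation}
Every bound on $F$ below therefore holds for both the lower and the upper limit.
In the original units, the large deviation function is
\begin{equation}
 I(\sigma)=\frac{L_xL_yL_z\,\sigma_0^2}{4\kT\eta}\,F(\sigma/\sigma_0),
 \label{eq:units}
\end{equation}
and \eqref{eq:IS} is the statement $F=\Sigma^2/\mu$.

Temperature enters our bounds on $F$ only through the coupling constant
\begin{equation}
 g\equiv4\varepsilon\sup_{\bm r}\sum_i\frac{|\bm\phi_i(\bm r)|^2}{\alpha_i}\ \le\ C\,\frac{\kT\rho}{\eta^2\ell_{\mathrm c}} .
 \label{eq:g}
\end{equation}
To prove the inequality, note that a function $f(z)$ vanishing at $z=0,1$ satisfies
\begin{equation}
 \sup|f|^2\le\|f\|\,\|f'\|\le\frac{C}{1+|\bm k|}\left(\|f'\|^2+|\bm k|^2\|f\|^2\right)
 \label{eq:Agmon}
\end{equation}
for every $\bm k$.
We may compute the sum in \eqref{eq:g} with complex eigenfunctions of definite horizontal wave vector $\bm k$.
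For each $\bm k$, the functions $\bm\phi_i/\sqrt{\alpha_i}$ are orthonormal for the quadratic form in parentheses, so by Bessel's inequality they contribute at most $C/(1+|\bm k|)$.
The sum over $|\bm k|\le\sqrt\Lambda$ is at most $C\sqrt\Lambda\,L_xL_y/L_z^2$, which gives \eqref{eq:g}.
Thus $g$ is bounded independently of the size of the system.
For water at room temperature, $\kT\rho/\eta^2\approx4\times10^{-12}$\,m.

\subsection{Variational bounds}

The first bound involves a profile $\lambda(z)$, which plays the role of the Lagrange multiplier field of~\cite{Itami-Sasa}.
Convection requires this profile to be energy stable.

\begin{lemma}\label{lem:lower}
Let $\lambda(0)=0$, $\lambda(1)=U$, $U\Sigma\ge0$ and $\bm\psi\equiv(Uz-\lambda(z))\bm e_n\in\VV$. If
\begin{equation}
 \|\nabla\bm u\|^2+2\av{\lambda'u_nu_z}\ge0\quad\text{for all }\bm u\in\VV,
 \label{eq:spectral}
\end{equation}
then $F(\Sigma)\ge2U\Sigma-(\mu+g)\av{\lambda'^2}$.
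\end{lemma}

\begin{proof}
For $n=z$, incompressibility forces $\bm\psi=0$.
In both cases, therefore,
\begin{equation}
 \mu U^2+\|\nabla\bm\psi\|^2=\mu\av{\lambda'^2},\qquad
 (\bm\psi,B(\bm u,\bm u))=-\av{(U-\lambda')u_nu_z}.
 \label{eq:psi}
\end{equation}
Define a symmetric operator $Q$ on $\VV$ by $(\bm u,Q\bm u)=-2\av{\lambda'u_nu_z}$.
Then $\varepsilon\tr Q=-2U\EE\av{u_nu_z}$, both sides being zero for $n=x$.
From \eqref{eq:X},
\begin{equation}
 \EE\,\mathrm e^{U\tau X/2\varepsilon}=\mathrm e^{\mu U^2\tau/4\varepsilon}\,\EE\exp\int_0^\tau Y\dd t,\qquad
 Y=-\frac{U}{2\varepsilon}\av{u_nu_z}-\frac14\tr Q .
 \label{eq:mgf}
\end{equation}
Let $f(t,\bm u)$ be the expectation of $\exp\int_0^tY\dd t'$ for the process started at $\bm u$ and killed when it leaves a large ball in $\VV$.
With $D$ the gradient in $\VV$, the Feynman--Kac formula gives
\[
 \partial_tf=\varepsilon D\cdot ADf-(A\bm u+B(\bm u,\bm u),Df)+Yf,
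\]
with $f=1$ initially and $f=0$ on the boundary of the ball.
Put $f=\mathrm e^G\varphi$ with $G=\|\bm u+\bm\psi\|^2/4\varepsilon$.
We integrate by parts over the ball, using \eqref{eq:psi} and the fact that $B(\bm u,\bm u)$ is orthogonal to $\bm u$ and has zero divergence in $\VV$.
This gives
\begin{equation}
 \frac12\frac{\dd}{\dd t}\int\varphi^2
 =-\mathcal H+\left(\frac{\|\nabla\bm\psi\|^2}{4\varepsilon}+\frac12\tr A-\frac14\tr Q\right)\int\varphi^2,
 \label{eq:L2}
\end{equation}
where
\[
 \mathcal H=\int\left[\varepsilon(D\varphi,AD\varphi)+\frac{(\bm u,(A-Q)\bm u)}{4\varepsilon}\varphi^2\right].
\]
By \eqref{eq:spectral}, $K\equiv A^{-1/2}QA^{-1/2}\le1$.
Expanding
\[
 \int\Big\|\sqrt\varepsilon A^{1/2}D\varphi+\frac{\varphi}{2\sqrt\varepsilon}\sqrt{1-K}\,A^{1/2}\bm u\Big\|^2\ge0
\]
and integrating the cross term by parts, we obtain $\mathcal H\ge\frac12\tr(A\sqrt{1-K})\int\varphi^2$.
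For $k\le1$ we have $\sqrt{1-k}\ge1-k/2-k^2/2$, because the difference is $q(q-1)^2(q+2)/2$ with $q=\sqrt{1-k}$.
Hence
\[
 \tr(A\sqrt{1-K})\ge\tr A-\tfrac12\tr Q-\tfrac12\tr(QA^{-1}Q).
\]
Moreover, $\|Q\bm\phi_i\|^2\le4\av{\lambda'^2|\bm\phi_i|^2}$, so that
\[
 \tr(QA^{-1}Q)=\sum_i\frac{\|Q\bm\phi_i\|^2}{\alpha_i}\le\frac g\varepsilon\av{\lambda'^2}.
\]
It follows from \eqref{eq:L2} that the $L^2$ norm of $\varphi$ grows at most at the exponential rate
$\kappa=(\|\nabla\bm\psi\|^2+g\av{\lambda'^2})/4\varepsilon$.

Both $\mathrm e^{-G}$ and $\mathrm e^{G-\|\bm u\|^2/2\varepsilon}$ are square integrable on $\VV$.
By the Schwarz inequality, the Gibbs average of $f(\tau,\cdot)$ is at most $\mathrm e^{\kappa\tau}$ times a factor independent of $\tau$ and of the ball.
Letting the ball increase to $\VV$ bounds the last expectation in \eqref{eq:mgf}.
The claim follows from \eqref{eq:psi} and
$\PP(X/\Sigma\ge1)\le\mathrm e^{-U\Sigma\tau/2\varepsilon}\,\EE\,\mathrm e^{U\tau X/2\varepsilon}$.
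\end{proof}

The second bound is the cost of sustaining a steady flow.
For admissible $\bm v$, define
\begin{equation}
 J(\bm v)=\frac{(\Sigma+\av{v_nv_z})^2}{\mu}+\|\nabla\bm v\|^2+\NN(\bm v)^2,\qquad
 \NN(\bm v)=\sup_{\bm\phi}\frac{\av{\bm v\otimes\bm v:\nabla\bm\phi}}{\|\nabla\bm\phi\|},
 \label{eq:J}
\end{equation}
where the supremum is over admissible $\bm\phi\ne0$.
Note that $\NN(\bm v)=0$ if $\bm v$ is a steady Euler flow.

\begin{lemma}\label{lem:upper}
For every $\bm v\in\VV$, $F(\Sigma)\le J(\bm v)+g\|\nabla\bm v\|^2$.
\end{lemma}

\begin{proof}
We introduce a second path measure $\PP'$.
Under it, $\sqrt{2\varepsilon\mu}\,\beta$ has a constant drift $b$, and $\bm u=\bm v+\bm\xi$, where $\bm\xi$ starts from the Gibbs distribution and obeys
\[
 \dd\bm\xi=-[A\bm\xi+B(\bm\xi+\bm v,\bm\xi)]\,\dd t+\sqrt{2\varepsilon A}\,\dd\bm W .
\]
Since $B(\bm v,\cdot)$ is antisymmetric, $\bm\xi$ is stationary.
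It is ergodic because the noise is non-degenerate.
Thus $X\to b-\av{v_nv_z}$ almost surely under $\PP'$.

The drift of $\bm u$ differs from that in \eqref{eq:SDE} by $A\bm v+B(\bm v,\bm v)+B(\bm\xi,\bm v)$.
By Girsanov's theorem, the relative entropy of $\PP'$ with respect to $\PP$ on $[0,\tau]$ is
\[
 \mathcal S=\frac{\|\bm v\|^2}{2\varepsilon}+\frac{\tau}{4\varepsilon}\left[\frac{b^2}{\mu}+\|\nabla\bm v\|^2+\|A^{-1/2}B(\bm v,\bm v)\|^2+\EE'\|A^{-1/2}B(\bm\xi,\bm v)\|^2\right].
\]
The cross terms vanish because $(\bm v,B(\bm v,\bm v))=0$ and $\EE'\bm\xi=0$.
The third term in brackets is at most $\NN(\bm v)^2$.
The fourth is
\[
 \sum_i\frac{\EE'\av{\bm\phi_i\cdot(\bm\xi\cdot\nabla\bm v)}^2}{\alpha_i}
 \le\varepsilon\sum_i\frac{\av{|\bm\phi_i|^2|\nabla\bm v|^2}}{\alpha_i}\le g\|\nabla\bm v\|^2 .
\]
Choose $b=q\Sigma+\av{v_nv_z}$ with $q>1$.
The event $\mathcal E=\{X/\Sigma\ge1\}$ then has $\PP'(\mathcal E)\to1$.
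We apply the entropy inequality $-\PP'(\mathcal E)\ln\PP(\mathcal E)\le\mathcal S+\ln2$, and let $\tau\to\infty$ and then $q\to1$.
\end{proof}

The flows that we construct do not lie in $\VV$.
The next lemma shows that they can be projected onto it at a cost that is uniform in the size of the system.
We write $f_{\bm k}$ for the horizontal Fourier component of $f$ with wave vector $\bm k$.

\begin{lemma}\label{lem:proj}
Let $\bm v$ be smooth, admissible and zero near the plates, and suppose that
\begin{equation}
 \sup|\bm v|+\Lambda^{-7/4}\sum_{\bm k}\|(\Delta^2\bm v)_{\bm k}\|\le M\sqrt\Lambda .
 \label{eq:M}
\end{equation}
Then $F(\Sigma)\le(2+16M^2)(1+g)J(\bm v)$.
\end{lemma}

\begin{proof}
Let $\bm v^>=\bm v-\Pi\bm v$.
We have $\|\nabla\Pi\bm v\|\le\|\nabla\bm v\|$ and $\|\bm v^>\|\le\Lambda^{-1/2}\|\nabla\bm v\|$.
Since $\bm v$ vanishes near the plates, $A^2\bm v=\Delta^2\bm v$.
The operators $A$ and $\Pi$ act on each Fourier component separately, so
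\[
 \|\bm v^>_{\bm k}\|\le\Lambda^{-2}\|(\Delta^2\bm v)_{\bm k}\|,\qquad
 \|\nabla\bm v^>_{\bm k}\|\le\Lambda^{-3/2}\|(\Delta^2\bm v)_{\bm k}\| .
\]
The first inequality of \eqref{eq:Agmon} and \eqref{eq:M} now give $\sup|\bm v|+\sup|\bm v^>|\le M\sqrt\Lambda$.
Therefore
\[
 \|\Pi\bm v\otimes\Pi\bm v-\bm v\otimes\bm v\|\le2M\sqrt\Lambda\,\|\bm v^>\|\le2M\|\nabla\bm v\| .
\]
This bounds the change in both $\av{v_nv_z}$ and $\NN$.
Since $\mu\ge1$, we obtain $J(\Pi\bm v)\le(2+16M^2)J(\bm v)$, and we apply Lemma~\ref{lem:upper} to $\Pi\bm v$.
\end{proof}

\section{Results}\label{sec:results}

\subsection{Range of the Gaussian law}

We first determine where \eqref{eq:IS} is valid.
Define
\begin{equation}
 R_n=\min_{\bm v\ \text{admissible}}\frac{\|\nabla\bm v\|^2}{|\av{v_nv_z}|},\qquad
 \Sigma_{\mathrm c}=\frac{\mu R_n}{2}.
 \label{eq:R}
\end{equation}
The minimum is attained by Rellich's theorem, and $R_n\ge\pi^2$ by the Poincar\'e inequality.
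By the \emph{Gaussian range} we mean $|\Sigma|\le\Sigma_{\mathrm c}$ for the shear stress and $\Sigma\ge-\Sigma_{\mathrm c}$ for the normal stress.

\begin{theorem}\label{thm:window}
In the Gaussian range,
\begin{equation}
 \frac{\Sigma^2}{\mu+g}\le F(\Sigma)\le\frac{\Sigma^2}{\mu}.
 \label{eq:window}
\end{equation}
Outside it, let $g\to0$ and $\Lambda\to\infty$, with $\Sigma$, $\mu$ and the aspect ratios fixed.
Then every limit point $F_0(\Sigma)$ of $F(\Sigma)$ satisfies
\begin{equation}
 \frac{(|\Sigma|-\Sigma_{\mathrm c})^2}{1+\gamma}\le\Sigma^2-\mu F_0(\Sigma)\le(|\Sigma|-\Sigma_{\mathrm c})^2,
 \label{eq:transition}
\end{equation}
where $0\le\gamma<\infty$ does not depend on $\Sigma$.
\end{theorem}

\begin{proof}
The linear profile $\lambda=Uz$ satisfies \eqref{eq:spectral} if $|U|\le R_x/2$ for $n=x$, and if $U\ge-R_z/2$ for $n=z$.
Lemma~\ref{lem:lower} with $U=\Sigma/(\mu+g)$ and Lemma~\ref{lem:upper} with $\bm v=0$ give \eqref{eq:window}.
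Outside the Gaussian range, the choice $U=(R_n/2)\sgn\Sigma$ gives $\mu F_0\ge2\Sigma_{\mathrm c}|\Sigma|-\Sigma_{\mathrm c}^2$, which is the right-hand inequality of \eqref{eq:transition}.

For the left-hand inequality, take a minimizer $\bm v_*$ of \eqref{eq:R} with $\av{v_{*n}v_{*z}}=-\sgn\Sigma$.
For $n=x$ either sign is available by reflection, and for $n=z$ only $\Sigma<0$ occurs.
With $\gamma=\mu\NN(\bm v_*)^2$ and $q>0$,
\[
 \mu J(\sqrt q\,\bm v_*)=\Sigma^2-2q(|\Sigma|-\Sigma_{\mathrm c})+(1+\gamma)q^2 .
\]
As $\Lambda\to\infty$, $\Pi\bm v_*\to\bm v_*$ in $H^1$ and hence in $L^4$, so $J(\sqrt q\,\Pi\bm v_*)\to J(\sqrt q\,\bm v_*)$.
Lemma~\ref{lem:upper} with $q=(|\Sigma|-\Sigma_{\mathrm c})/(1+\gamma)$ completes the proof.
\end{proof}

Equation \eqref{eq:window} establishes \eqref{eq:IS} in the nonlinear theory, with relative error at most $g$.
By \eqref{eq:transition}, $F_0$ is differentiable at the threshold but not twice differentiable, so there is a continuous dynamical phase transition.

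The number $R_x$ is the energy stability limit of plane Couette flow.
Its minimum over the aspect ratios is approximately $2\sqrt{1708}\approx82.6$, and it is attained by streamwise rolls~\cite{Busse72}.
In a box that fits these rolls, the critical shear stress is therefore about $41.3\,\eta^2/(\rho L_z^2)$.
Any fixed $\sigma\neq0$ lies outside the Gaussian range once the plates are far enough apart.

\subsection{Time-averaged shear stress fluctuations}

We now treat shear stresses far beyond the threshold.

\begin{theorem}\label{thm:shear}
For $n=x$ and $0<|\Sigma|\le\Lambda/16$,
\begin{equation}
 \frac{1}{1+g}\,\frac{\Sigma^2}{1+\sqrt{|\Sigma|}}\le F(\Sigma)\le C(1+g)\,\frac{\Sigma^2}{1+\sqrt{|\Sigma|}} .
 \label{eq:shear}
\end{equation}
\end{theorem}

By \eqref{eq:units} and \eqref{eq:g}, this is \eqref{eq:mainS}.
The condition on $\Sigma$ says that the viscous length $\ell_\sigma=\eta/\sqrt{\rho|\sigma|}$ is at least $4\ell_{\mathrm c}$; it does not involve $L_z$.
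In the proof we take $\Sigma>0$, as we may by the reflection of $x$.

\paragraph{Lower bound.}
We concentrate the gradient of $\lambda$ near the plates by means of the Fej\'er kernel:
\[
 \lambda'=UK_m,\qquad
 K_m(z)=\frac{\sin^2m\pi z}{m\sin^2\pi z}=1+2\sum_{k=1}^{m-1}\Big(1-\frac km\Big)\cos2\pi kz .
\]
Choose $m=\lceil2\sqrt\Sigma/\pi\rceil$ and $U=\Sigma/[(1+g)m]$.
The field $\bm\psi$ is a combination of the Stokes eigenfunctions $\sin(2\pi kz)\bm e_x$ with $4\pi^2k^2<16\Sigma\le\Lambda$, so it lies in $\VV$.
For smooth $f$ vanishing at $z=0,1$, expanding $\int_0^1(f'-\frac\pi2f\cot\pi z)^2\dd z\ge0$ gives the Hardy inequality
\[
 \int_0^1\frac{f^2}{\sin^2\pi z}\,\dd z\le\frac4{\pi^2}\int_0^1f'^2\dd z .
\]
Consequently,
\[
 2|\av{\lambda'u_xu_z}|\le\frac Um\Big\langle\frac{|\bm u|^2}{\sin^2\pi z}\Big\rangle
 \le\frac{4U}{\pi^2m}\|\nabla\bm u\|^2\le\|\nabla\bm u\|^2,
\]
which implies \eqref{eq:spectral}.
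Since $0\le K_m\le m$ and $\av{K_m}=1$, we have $\av{\lambda'^2}\le mU^2$.
Lemma~\ref{lem:lower} gives $F\ge\Sigma^2/[(1+g)m]$, and $m\le1+\sqrt\Sigma$.

\paragraph{Upper bound: choice of scales.}
Put $L=\sqrt\Sigma$.
If $L<32^3$, the upper bound follows from Lemma~\ref{lem:upper} with $\bm v=0$.
Suppose that $L\ge32^3$.
We work in the box enlarged by the factor $L$, which has height $L$ and horizontal periods at least $L$.
We shall construct a nearly vertical flow of unit speed, whose horizontal scale grows with the distance from the plates, and then tilt it.

For integers $j\ge3$, set
\begin{equation}
 \theta_j=4^{-j},\qquad\delta_j=8^j,\qquad32^j\le\ell_j\le2\cdot32^j,\qquad H_j=128^j .
 \label{eq:scales}
\end{equation}
Thus $\delta_j=\theta_j^{-3/2}$, $H_j=\theta_j^{-7/2}$, and both $\delta_j/\ell_j$ and $\ell_j/H_j$ are within a factor $2$ of $\theta_j$.
We choose $\ell_j$ to divide the $x$-period of the box for odd $j$ and the $y$-period for even $j$.
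This is possible whenever $32^j\le L$.

Let $f_j$ be the square wave $\sgn\sin(2\pi x/\ell_j)$, convolved with a fixed smooth even probability density rescaled to $[-\delta_j,\delta_j]$.
Then $f_j(x+\ell_j/2)=-f_j(x)$ and $|f_j|\le1$.
Outside a fraction $4\theta_j$ of each period, $f_j$ is locally equal to $\pm1$.
Let $\Phi_j$ be its antiderivative of zero mean, and let $f_j^*(x)=f_j(x+\ell_j/4)$.
Finally, fix a smooth function $\chi:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$.

\paragraph{One slab.}
Let $j,j'\ge3$ with $|j-j'|=1$.
We describe a flow in a slab $0\le z\le H_j$, which we call a slab of type $(j,j')$.
We take $j$ odd; for even $j$, the roles of $x$ and $y$ are exchanged.
Dropping the index $j$, define
\[
 d(z)=\frac\ell4\chi\Big(\frac zH\Big),\quad f_\pm=f(x\pm d(z)),\quad\Phi_\pm=\Phi(x\pm d(z)),\quad h_\pm=\frac{1\pm f^*_{j'}(y)}2,
\]
and
\begin{equation}
 \begin{gathered}
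 \Psi=h_+\Phi_++h_-\Phi_-,\\
 w=\partial_x\Psi=h_+f_++h_-f_-,\qquad
 \omega=-\partial_z\Psi=-d'(h_+f_+-h_-f_-).
 \end{gathered}
\end{equation}
As $z$ increases, alternate strips of the pattern $w$ slide in opposite directions.
Near the bottom of the slab, $w$ is the stripe pattern $f_j(x)$.
Near the top, it is the checkerboard $f_j^*(x)f_{j'}^*(y)$.

We have $|w|\le1$, with equality outside an area fraction $12/4^3<1/2$.
Hence $c(z)\equiv\avh{w^2}^{-1/2}$ lies between $1$ and $\sqrt2$.
The flow is
\begin{equation}
 \bm v=\big(-\partial_z(c\Psi),\,0,\,\partial_x(c\Psi)\big)=(c\omega-c'\Psi,\,0,\,cw).
 \label{eq:slab}
\end{equation}
It is divergence-free.
Near both ends of the slab it is vertical and independent of $z$.
We have $\avh{w\Psi}=0$ because $w=\partial_x\Psi$.
We also have $\avh{w\omega}=0$, because $w\omega=-d'(h_+^2f_+^2-h_-^2f_-^2)$ and $\avh{h_+^2}=\avh{h_-^2}$.
Thus
\begin{equation}
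 \avh{v_z\bm v}=\bm e_z\quad\text{at every height.}
 \label{eq:flux}
\end{equation}
Direct differentiation gives the identity
\begin{equation}
 \partial_z(w^2)+\partial_x(w\omega)=E,\qquad E\equiv2h_+h_-\,\partial_z(f_+f_-).
 \label{eq:E}
\end{equation}
The defect $E$ is non-zero only where an interface of $f_\pm$ crosses an interface of $h_\pm$.
These crossings occupy an area fraction at most $C\theta^2$.
This is the property that avoids a logarithmic loss.

We next estimate the flow; derivatives up to order seven suffice.
We have $|d^{(m)}|\le C\ell/H^m$ and
\[
 |w|\le1,\qquad|\omega|\le C\theta,\qquad|\Psi|\le C\ell,\qquad|E|\le C/\ell .
\]
Each horizontal derivative multiplies these four bounds by at most $C/\delta$.
Each $z$-derivative multiplies them by at most $C/\ell$, since $|d'|/\delta\le C/\ell$ and $1/H\le1/\ell$.
By \eqref{eq:E}, $\partial_z\avh{w^2}=\avh E$, and so $|c^{(m)}|\le C\theta^2/\ell^m$ for $m\ge1$.
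The horizontal gradient of $v_z$ is at most $C/\delta$ and is supported on an area fraction at most $C\theta$.
All other first derivatives of $\bm v$ are at most $C\theta/\delta$.
Therefore
\begin{equation}
 |\nabla^m\bm v|\le C\delta^{-m}\quad(0\le m\le6),\qquad
 \avh{|\nabla\bm v|^2}\le C\theta/\delta^2=C\theta^4 .
 \label{eq:grad}
\end{equation}

The $y$-component of $\bm v\cdot\nabla\bm v=\nabla\cdot(\bm v\otimes\bm v)$ is zero, and the other components are
\begin{align*}
 (\bm v\cdot\nabla\bm v)_z&=c^2E+2cc'w^2-\partial_x(cc'w\Psi),\\
 (\bm v\cdot\nabla\bm v)_x&=-c^2d''(h_+^2f_+^2-h_-^2f_-^2)+2cc'w\omega-\partial_z(cc'w\Psi)\\
 &\qquad+\partial_x\big[v_x^2-c^2d'^2(h_+^2f_+^2+h_-^2f_-^2)\big].
\end{align*}
By the preceding estimates,
\begin{equation}
 \bm v\cdot\nabla\bm v=c^2E\bm e_z+\bm q_1+\partial_x\bm q_2,\qquad
 |\bm q_1|\le C\theta^2/\ell,\quad|\bm q_2|\le C\theta^2 .
\end{equation}
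All these fields are periodic on rectangular cells of size $\ell_j\times\ell_{j'}$, whose aspect ratio is at most $64$.
By \eqref{eq:flux}, $c^2E\bm e_z+\bm q_1$ has zero mean on each cell.
Its $L^{16/15}$ norm on a cell, with normalized area, is at most $C\theta^{15/8}/\ell$.

Let $\bm\phi$ be a smooth vector field with the periods of the box, not necessarily divergence-free.
On each cell, the two-dimensional Sobolev--Poincar\'e inequality bounds the normalized $L^{16}$ norm of $\bm\phi$ minus its cell mean by $C\ell$ times the normalized $L^2$ norm of $\nabla\bm\phi$.
We apply H\"older's inequality to $c^2E\bm e_z+\bm q_1$ on each cell, and integrate $\partial_x\bm q_2$ by parts over the whole period of the box.
This gives, at every height,
\begin{equation}
 |\avh{\bm\phi\cdot(\bm v\cdot\nabla\bm v)}|\le C\theta^{15/8}\avh{|\nabla\bm\phi|^2}^{1/2}.
 \label{eq:res}
\end{equation}

\paragraph{Stacking the slabs.}
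In the wall layer $0\le z\le1$, we set
\[
 \bm v=\avh{f_3^2}^{-1/2}\big(-\chi'(z)\Phi_3(x),\,0,\,\chi(z)f_3(x)\big).
\]
This flow is divergence-free, vanishes near the plate, has derivatives bounded by $C$, and ends in the stripe pattern $f_3$.
Above it, for $j=3,\dots,j_*-1$, we place a slab of type $(j,j+1)$ followed by the mirror image in $z$ of a slab of type $(j+1,j)$.
In the mirror image, $v_z$ keeps its sign and the horizontal velocity changes sign, which preserves incompressibility and all the estimates.
The two slabs meet in the same checkerboard, so together they join the stripes $f_j$ smoothly to the stripes $f_{j+1}$.

Let $j_*\ge3$ be the largest integer for which the stack fits in $z\le L/2$.
Then $32^{j_*}\le L$, so all the required $\ell_j$ exist.
The remaining height below the midplane is less than $129H_{j_*}$.
We fill it with the $z$-independent stripes $f_{j_*}$, normalized as before.
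They satisfy \eqref{eq:flux} and \eqref{eq:grad}, and $\bm v\cdot\nabla\bm v=0$ there.
The upper half of the box is the mirror image of the lower half.

The quantities $H_j\theta_j^4=\theta_j^{1/2}$ and $H_j\theta_j^{15/4}=\theta_j^{1/4}$ are summable over $j$.
From \eqref{eq:grad}, \eqref{eq:res} and the Schwarz inequality, we therefore obtain
\begin{equation}
 \begin{gathered}
 \int_0^L\dd z\,\avh{|\nabla\bm v|^2}\le C,\\
 \left|\int_0^L\dd z\,\avh{\bm\phi\cdot(\bm v\cdot\nabla\bm v)}\right|^2\le C\int_0^L\dd z\,\avh{|\nabla\bm\phi|^2}
 \end{gathered}
 \label{eq:total}
\end{equation}
for all $\bm\phi$ vanishing on the plates.
In the two wall layers we have used the boundedness of $\bm v\cdot\nabla\bm v$ and the Poincar\'e inequality.
The constants do not depend on $L$.

\paragraph{Tilting and rescaling.}
Let $S(x,y,z)=(x-z,y,z)$ and $\tilde{\bm v}(\bm r)=S\bm v(S^{-1}\bm r)$.
This flow is divergence-free, has the same horizontal periods as $\bm v$ at each height, and satisfies
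$\tilde{\bm v}\cdot\nabla\tilde{\bm v}=S(\bm v\cdot\nabla\bm v)\circ S^{-1}$.
Hence \eqref{eq:grad} and \eqref{eq:total} hold for $\tilde{\bm v}$.
By \eqref{eq:flux}, $\avh{\tilde v_x\tilde v_z}=-1$ outside the wall layers.

In a slab with index $j$, only wave vectors in a lattice with spacings comparable to $1/\ell_j$ occur.
On this lattice, $\sum_{\bm k}(1+|\bm k|^2)^{-2}\le C\ell_j^2$.
The Schwarz inequality, Parseval's identity and \eqref{eq:grad} give
\begin{equation}
 \sum_{\bm k}\left(\int_{\mathrm{slab}}\dd z\,|(\Delta^2\tilde{\bm v})_{\bm k}|^2\right)^{1/2}
 \le C\ell_jH_j^{1/2}\delta_j^{-4}\le C\theta_j^{7/4}.
 \label{eq:Fourier}
\end{equation}
The central region obeys the same bound, and the wall layers contribute at most $C$.
The corresponding sum for the whole box is thus at most $C$.

We return to the box of unit height by setting $\bm v_\Sigma(\bm r)=L\tilde{\bm v}(L\bm r)$.
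Then
\[
 |\Sigma+\av{v_{\Sigma x}v_{\Sigma z}}|\le CL,\qquad
 \|\nabla\bm v_\Sigma\|^2\le CL^3,\qquad\NN(\bm v_\Sigma)^2\le CL^3,
\]
so that $J(\bm v_\Sigma)\le C\Sigma^{3/2}$.
In addition, $\sup|\bm v_\Sigma|\le CL$ and $\sum_{\bm k}\|(\Delta^2\bm v_\Sigma)_{\bm k}\|\le CL^{9/2}$.
Because $L^2\le\Lambda$, condition \eqref{eq:M} holds with $M\le C$.
Lemma~\ref{lem:proj} completes the proof of Theorem~\ref{thm:shear}. \qed

\medskip
For $L_z\ge\ell_\sigma\ge4\ell_{\mathrm c}$, the theorem states that
\begin{equation}
 \frac{I_{\mathrm S}(\sigma)}{L_xL_y}\asymp\frac{|\sigma|^{3/2}}{\kT\sqrt\rho}.
 \label{eq:32}
\end{equation}
Neither the distance between the plates nor the viscosity appears on the right-hand side.
In the Gaussian theory, the random stress must carry the momentum across the entire gap.
In the fluctuation constructed above, inertia carries it, and the cost is concentrated within a distance of order $\ell_\sigma$ from the plates.
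The singular behaviour found in~\cite{Itami-Sasa} survives as a non-analyticity at the origin: the variance vanishes as $L_z\to\infty$, and correspondingly \eqref{eq:32} exceeds every parabola for small $\sigma$.

\subsection{Time-averaged normal stress fluctuations}

For tension, $\Sigma>0$, Theorem~\ref{thm:window} gives the Gaussian law without restriction.
It remains to treat compression.

\begin{theorem}\label{thm:normal}
For $n=z$ and $-\Lambda\le\Sigma<0$,
\begin{equation}
 \frac1{1+g}\,\frac{\Sigma^2}{\mu+|\Sigma|}\le F(\Sigma)\le C(1+g)\,\frac{\Sigma^2}{\mu+|\Sigma|}.
 \label{eq:normal}
\end{equation}
\end{theorem}

\begin{proof}
Take $\lambda=Uz$ with $U=\Sigma/[(1+g)(\mu+|\Sigma|)]$.
Since $|U|\le1<R_z/2$, condition \eqref{eq:spectral} holds.
Lemma~\ref{lem:lower} and $\mu+g\le(1+g)(\mu+|\Sigma|)$ give the lower bound.

For the upper bound, we use a row of identical circular vortices with axes along $y$.
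Their centres lie on $z=1/2$, with a spacing between $1$ and $2$ that divides the $x$-period.
Each has a fixed smooth non-zero azimuthal velocity $\upsilon(r)$ supported in $1/8<r<1/4$.
This is a steady Euler flow, with pressure $-\int_r^{1/4}\upsilon(r')^2\dd r'/r'$ in each disc $r<1/4$ and zero elsewhere.
We normalize it to a flow $\bm v_0$ with $\av{v_{0z}^2}=1$, and put $\bm v=\sqrt{|\Sigma|}\,\bm v_0$.
The first and last terms of $J(\bm v)$ vanish, so $J(\bm v)\le C|\Sigma|$.
Since $\Lambda\ge\max(1,|\Sigma|)$, condition \eqref{eq:M} holds with $M\le C$.
Lemma~\ref{lem:proj} gives $F\le C(1+g)|\Sigma|$, and Lemma~\ref{lem:upper} with $\bm v=0$ gives $F\le\Sigma^2/\mu$.
Finally, $\min(|\Sigma|,\Sigma^2/\mu)\le2\Sigma^2/(\mu+|\Sigma|)$.
\end{proof}

Theorems~\ref{thm:window} and~\ref{thm:normal} prove \eqref{eq:mainN} for $\sigma\ge-\eta^2/(\rho\ell_{\mathrm c}^2)$.
For a fixed compression in this range and distant plates,
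\begin{equation}
 \frac{I_{\mathrm N}(\sigma)}{L_xL_y}\asymp\frac{\eta\,|\sigma|}{\kT\rho L_z}.
\end{equation}
This tends to zero as $L_z\to\infty$, whereas the expression in \eqref{eq:IS} diverges.
The difference from the shear case arises because pressure transmits a normal stress to the plates at no cost, so no fine structure is needed near them.

\section{Concluding Remarks}\label{sec:conclusion}

We have obtained matching bounds on the large deviation functions of the time-averaged wall stresses in nonlinear fluctuating hydrodynamics, uniformly in the size of the system.
The Gaussian law \eqref{eq:IS} holds up to a critical stress of order $L_z^{-2}$, and for all tensions.
Far beyond the critical stress, the large deviation function is of order $|\sigma|^{3/2}$ for shear and $|\sigma|/L_z$ for compression.

Some questions remain open.
The constant in our upper bounds is far from optimal, and we have not shown that the ratio of the two sides of \eqref{eq:32} converges as $L_z\to\infty$.
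Our flows achieve the optimal order of the cost, but we have not identified the most probable flow, which may depend on time.
The results are theorems about the incompressible isothermal model with a cutoff.
Their derivation from Hamiltonian dynamics is not addressed, and sound and heat conduction may modify the result for the normal stress, which rests on assumption (ii).
Finally, fluctuations beyond the critical stress are extremely rare in a macroscopic system, so a numerical test would require biased sampling of trajectories.

\end{document}
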